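\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\QQ}{Q\overline{Q}}
\newcommand{\qq}{q\bar q}
\newcommand{\as}{\alpha_s}
\begin{document}

\begin{center}
{\Large\bf Reading quarkonium formation from mirror reactions\\[2mm]
with an associated photon}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the difference between the quarkonium$+\gamma$ cross-sections of
two isospin-mirror reactions, such as $\pi^-$ and $\pi^+$ on deuterium.
Radiation from the heavy quarks alone cancels in it to all orders in $\as$.
In the colour-singlet model the difference vanishes through next-to-leading
order, where the equality of the $pp$ and $p\bar p$ cross-sections already
fails. At lowest order, this difference and one further beam-charge
difference, both normalised to Drell--Yan data, give in closed form each of
the three colour-octet matrix elements and the spin-flip probability of the
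$^3S_1$ octet pair. No parton distribution is needed.
\end{abstract}

\vspace{8mm}

Half a century after the discovery of the $J/\psi$, it is still not settled
how a heavy quark pair made in a hard collision becomes a bound state. The
creation of the pair can be calculated. What is disputed is which of its
colour and spin states go on to form the quarkonium, and with what
probability.

Three descriptions are in use for a $^3S_1$ quarkonium $H$ made of quarks
of mass $m$ and charge $e_Q$. In the colour-singlet model \cite{csm} the
pair must be created with the quantum numbers of $H$. In the semi-local
duality, or colour-evaporation, model \cite{cem,icem} a fixed fraction $f$
of all pairs below the open-flavour threshold becomes $H$. In
non-relativistic QCD (NRQCD) \cite{bbl} the singlet term is supplemented by
colour-octet terms, the leading ones being proportional to
\begin{equation}\label{ldme}
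O_V=\langle{\cal O}_8^H(^3S_1)\rangle,\quad
O_S=\langle{\cal O}_8^H(^1S_0)\rangle,\quad
O_P=\langle{\cal O}_8^H(^3P_0)\rangle/m^2 .
\end{equation}

Inclusive spectra at large $p_T$ fix only two combinations of these numbers,
and two recent analyses show how much freedom remains. Chen, Guo and Ma
\cite{cgm} describe the LHC $J/\psi$ data in NRQCD with $O_V$ between $0.030$
and $0.088$~GeV$^3$. Its contribution is largely cancelled by that of $O_P$,
and the polarisation is controlled by a spin-flip parameter $\xi$. Bertone
{\it et al.} \cite{blr} describe the yield and polarisation at large $p_T$
with no octet term at all in direct $J/\psi$ production. Observables that
give $O_V$, $O_S$, $O_P$ and $\xi$ one at a time would therefore be valuable.

An early proposal for separating formation mechanisms is due to Sridhar
\cite{sridhar}, who considered $H+\gamma$ production and the ratio
\begin{equation}\label{R}
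R=\frac{d\sigma^{pp}/dp_T}{d\sigma^{p\bar p}/dp_T}.
\end{equation}
He showed that $R=1$ in the singlet model at order $\alpha\as^2$, and found
numerically that $R$ is well below unity in the duality model. Since then
$H+\gamma$ production has been computed in NRQCD at lowest order \cite{lo}
and at next-to-leading order (NLO) \cite{nlo}. Part of the $\alpha\as^4$
singlet term is known \cite{lansberg}, and the process has also been treated
in high-energy factorisation \cite{alimov}. These calculations show a strong
sensitivity to the formation mechanism, but their predictions are sums over
channels, each folded with parton distributions.

Some reactions are known to single out $O_V$ at lowest order. Examples are
direct photoproduction of $J/\psi+\gamma$ \cite{photo} and hadroproduction
of $J/\psi+W$ \cite{bfp,bk}. The latter is the closest precedent for what
follows. The $W$ is emitted by light quarks, so that the singlet term is
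absent through NLO; for the same reason $O_S$ and $O_P$ cannot be reached at
lowest order. Differences between beams or targets are also an old tool.
They have been applied to lepton pairs \cite{dydiff}, to direct photons
\cite{ua6} and to inclusive $J/\psi$ production \cite{charge}, where pion
data constrain $O_V$ through $\qq$ annihilation \cite{hsieh}.

In this letter, we show that the choice of beam and target can be used to
switch photon emission from the heavy quarks off and on. With it off, we
obtain a null test of the singlet model that survives one order further than
$R=1$, and a direct measurement of $O_V$ and $\xi$. With it on, we obtain
$O_S$ and $O_P$ separately. The parton distributions cancel in each case.
The lowest-order partonic cross-sections that we use are known; the mirror
difference for this process, and the relations derived from it, are to our
knowledge new. Throughout, $H$ is produced directly, and the beams and
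targets are unpolarised. The photon is hard and is isolated by a smooth cone
\cite{frixione}, so that no photon fragmentation function enters.

Let $\tilde A$ be the image of the hadron or nucleus $A$ under the isospin
rotation $U=e^{i\pi I_2}$, which interchanges $u$ and $d$. For a final state
$F+X$ we define the mirror difference
\begin{equation}\label{Delta}
\Delta^F=\sigma(AB\to F+X)-\sigma(\tilde A\tilde B\to F+X),
\end{equation}
with the same momenta in the two terms. The main example is $\pi^-T-\pi^+T$,
where $T$ has isospin zero. Another is $pn-np$, which is the
forward--backward asymmetry in $pn$ collisions. We neglect $m_d-m_u$ and,
for the moment, work to first order in $\alpha$.

The electromagnetic current is $J_0^\mu+J_3^\mu$, where
$J_3^\mu=\frac12(\bar u\gamma^\mu u-\bar d\gamma^\mu d)$ is odd under $U$.
The remainder $J_0^\mu$ is even, and it contains the whole heavy-quark
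current. Write
${\cal M}_k=\langle HX|\,\epsilon^*\!\cdot J_k\,|AB\rangle$. Since $U$
commutes with the strong interaction and leaves $H$ unchanged, the amplitude
for $\tilde A\tilde B\to H\gamma\tilde X$ is ${\cal M}_0-{\cal M}_3$ up to a
phase. A sum over $\tilde X$ is a sum over $X$, even with isolation cuts on
the energy flow. Hence, omitting the common flux and phase space,
\begin{equation}\label{exact}
d\Delta^{H\gamma}=\sum_X\left(|{\cal M}_0+{\cal M}_3|^2
-|{\cal M}_0-{\cal M}_3|^2\right)
=4\,{\rm Re}\sum_X{\cal M}_0{\cal M}_3^* .
\end{equation}
There is no term in $e_Q^2$. Neither perturbation theory nor factorisation
has been used, so this remains true with higher-twist and nuclear effects
included. The same symmetry makes the yields of $H+\pi^0$, $H+\eta$ and
$\chi_J$ equal in the two reactions. The backgrounds from
$\pi^0,\eta\to\gamma\gamma$ and from the photon in $\chi_J\to H\gamma$
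therefore cancel as well.

We now assume collinear factorisation, with light quarks and gluons as
incoming partons. Since $f_{\tilde\imath}^{\tilde A}=f_i^A$,
\begin{equation}\label{fact}
d\Delta^{H\gamma}=\sum_{i,j}\int dx_1dx_2\,f_i^A(x_1)f_j^B(x_2)
\left(d\hat\sigma_{ij}-d\hat\sigma_{\tilde\imath\tilde\jmath}\right).
\end{equation}
Only channels with an incoming $u$ or $d$ quark or antiquark can contribute.
An amplitude with $n$ additional final partons and $l$ loops is of order
$e\,g^{2+n+2l}$. Through order $\alpha\as^3$ we thus have $n\le1$, and the
channels in question are
\begin{gather}
q+\bar q\to H+\gamma, \label{p0}\\
q+\bar q\to H+\gamma+g,\qquad q(\bar q)+g\to H+\gamma+q(\bar q).\label{p1}
\end{gather}

Consider these in the singlet model. Every tree graph for (\ref{p0}) has a
single gluon attached to the heavy line, and vanishes by colour. The
one-loop amplitude would enter at this order only through its interference
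with the tree, so it does not contribute either. The processes (\ref{p1})
are needed at tree level. If the photon comes from the light line, the heavy
line carries one or two gluons and nothing else. One gluon is again excluded
by colour. For two gluons the colour factor ${\rm tr}(T^aT^b)$ is symmetric,
and the two orderings cancel by Furry's theorem because the pair has $C=-1$.
So the photon comes from the heavy line, and the cross-sections do not
depend on the light flavour. Nor does the collinear counterterm, which is
proportional to the cross-section for $gg\to H\gamma$. Equation (\ref{fact})
then gives
\begin{equation}\label{null}
d\Delta^{H\gamma}_{\rm singlet}=0
\qquad\text{at orders }\alpha\as^2\text{ and }\alpha\as^3 .
\end{equation}
This holds at every point of phase space and for every polarisation of $H$.
Only the colour and charge conjugation of the pair were used, so it also
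covers relativistic corrections of the kind included in Ref.~\cite{blr}.

The ratio $R$ does not share this property. The $gg$ and $qg$ channels cancel
between $p\bar p$ and $pp$ by charge conjugation, but annihilation does not.
With $q_v=q-\bar q$, and neglecting $s-\bar s$ here and below, we are left at
NLO with
\begin{equation}\label{Rnlo}
\left(d\sigma^{p\bar p}-d\sigma^{pp}\right)_{\rm singlet}
=\sum_{q=u,d}\int dx_1dx_2\,q_v(x_1)q_v(x_2)\,
d\hat\sigma(\qq\to H\gamma g).
\end{equation}
The partonic factor is a squared tree amplitude. It is not zero, since its
heavy-quark trace is that of $e^+e^-\to Hgg$ \cite{keung}. For positive
valence distributions the singlet model itself therefore gives $R<1$. A
shift from higher orders was anticipated in Ref.~\cite{sridhar}; we see that
it has the same sign as the octet signal.

The order reached in Eq.~(\ref{null}) cannot be raised by another choice of
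flavour weights. At order $\alpha\as^4$ the singlet model contains
$\qq\to\gamma g^*$ followed by $g^*\to Hgg$ \cite{by}. This carries the same
factor $e_q^2$ as the octet signal, to which we now turn.

The signal can be computed at order $\alpha\as^2$ without choosing a model.
We assume only that the pair turns into $H$ independently of the rest of the
event, that it does so by a rule invariant under Lorentz transformations,
colour rotations and charge conjugation, and that $H$ keeps the
four-velocity of the pair. The three descriptions above are of this kind.
For the subprocess $q(p_1)+\bar q(p_2)\to\QQ(P)+\gamma(k)$ we put
$s=(p_1+p_2)^2$, $M^2=P^2$ and $r=M^2/s$. If $c$ is the cosine of the angle
between photon and quark in the partonic centre-of-mass frame,
\begin{equation}\label{kin}
t=(p_1-k)^2=-\frac s2(1-r)(1-c),\qquad
u=(p_2-k)^2=-\frac s2(1-r)(1+c).
\end{equation}

The amplitude is $e_q{\cal A}_I+e_Q{\cal A}_F$, for emission from the initial
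and the final quarks. Apart from a common colour matrix, the light line is
$\bar v(p_2)\gamma^\nu u(p_1)$ in ${\cal A}_F$ and
$\bar v(p_2)\Gamma^\mu u(p_1)$ in ${\cal A}_I$, where
\begin{equation}
\Gamma^\mu=\gamma^\mu\,\frac{\slashed p_1-\slashed k}{t}\,\slashed\epsilon^*
+\slashed\epsilon^*\,\frac{\slashed k-\slashed p_2}{u}\,\gamma^\mu .
\end{equation}
The interference is proportional to
${\rm tr}[\slashed p_2\Gamma^\mu\slashed p_1\gamma^\nu]$. Reversing the
order of the Dirac matrices shows that this trace is odd under
$p_1\leftrightarrow p_2$, while the traces in the two squared terms are even.
But $H$ and the photon are eigenstates of $C$, so charge conjugation
requires the whole cross-section to be even, for any spin state of $H$. The
interference therefore vanishes, and
\begin{equation}\label{split}
d\hat\sigma_{\qq}=e_q^2\,d\hat\sigma_I+e_Q^2\,d\hat\sigma_F .
\end{equation}

Let $\delta$ denote any difference of reactions in which the $gg$ luminosity
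cancels, and define
\begin{equation}\label{kappa}
L_q=\delta\left[q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)\right],\qquad
\kappa=\frac{\sum_qL_q}{\sum_qe_q^2L_q}.
\end{equation}
Then
\begin{equation}\label{master}
d\,\delta\sigma^{H\gamma}=\int dx_1dx_2\sum_qe_q^2L_q\,
\left(d\hat\sigma_I+\kappa\,e_Q^2\,d\hat\sigma_F\right).
\end{equation}
In a mirror difference $L_u=-L_d$. For $\pi^--\pi^+$ on any target $T$,
$L_u=V_\pi u_v^T$ and $L_d=-V_\pi d_v^T$, where $V_\pi$ is the valence
distribution of the pion. Subtracting a neutron target from a proton target
then gives $L_u=L_d=V_\pi(u_v-d_v)$. For $p\bar p-pp$ we have
$L_q=q_v(x_1)q_v(x_2)$. Thus
\begin{equation}\label{cases}
\kappa=\begin{cases}
0 & \text{for any mirror difference},\\
18/5 & \text{for }(\pi^-p-\pi^+p)-(\pi^-n-\pi^+n),\\
9(L_u+L_d)/(4L_u+L_d) & \text{for }p\bar p-pp .
\end{cases}
\end{equation}
In the first two cases $\kappa$ is a pure number.

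In ${\cal A}_I$ the pair is created by one virtual gluon, through the
conserved current $j^a_\mu=\bar u\gamma_\mu T^av$. Let
$\langle\cdots\rangle_H$ denote the sum over the states of the pair at fixed
$P$, including its two-body phase space, weighted by the probability of
forming $H$. Our assumptions and current conservation imply
\begin{equation}\label{rho}
\frac{g^2}{2\pi M^4}\,\langle j^a_\mu j^{b*}_\nu\rangle_H
=\rho(M^2)\,\delta^{ab}\left(-g_{\mu\nu}+\frac{P_\mu P_\nu}{M^2}\right).
\end{equation}
All the model dependence is in $\rho$, the probability per unit $M^2$ for the
gluon to become $H$. Factorising the phase space, we obtain
\begin{equation}\label{sigI}
\frac{d\hat\sigma_I}{dM^2dt}=\rho(M^2)\,\frac{8\pi\alpha\as}{9s^2}\,
\frac{t^2+u^2+2sM^2}{tu}.
\end{equation}
The graphs for $\qq\to\gamma g^*$ and $\qq\to g\gamma^*$ are the same, with
the same couplings and colour factor. Indeed, Eq.~(\ref{sigI}) multiplied by
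$e_q^2$, with $\rho$ replaced by $\alpha/3\pi M^2$, is the annihilation
cross-section for a lepton pair at large $p_T$ \cite{app}.

For pion beams the Compton contribution to lepton pairs cancels in the
difference, because $g$ and $q+\bar q$ are the same in $\pi^-$ and $\pi^+$.
For $\pi^-T-\pi^+T$ with $T$ isoscalar, we therefore have the relation
\begin{equation}\label{identity}
\frac{d\Delta^{H\gamma}}{dy\,dp_T}
=\frac{3\pi}{\alpha}\int dM^2\,M^2\rho(M^2)\,
\frac{d\Delta^{\ell\ell}}{dM^2\,dy\,dp_T}.
\end{equation}
On the left, $y$ is the rapidity of $H$ and $p_T$ is the transverse momentum
of the photon; on the right, both refer to the lepton pair. No parton
distribution appears. In the singlet model $\rho=0$, while
\begin{equation}\label{rhos}
\rho_{\rm duality}=f\,\frac{\as}{12\pi M^2}\,\beta(3-\beta^2),\qquad
\rho_{\rm NRQCD}=\frac{\pi\as O_V}{24m^3}\,\delta(M^2-4m^2),
\end{equation}
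with $\beta^2=1-4m^2/M^2$. The first expression is the rate for
$\gamma^*\to\ell^+\ell^-$ with massive leptons and $\alpha\to f\as/2$. It
applies from $M=2m$ (or $M=M_H$ in the improved model \cite{icem}) up to the
open-flavour threshold. The second is the probability given by Braaten and
Fleming \cite{bf}.

The correspondence extends to the spin. In the Collins--Soper frame
\cite{cs} we write the decay distribution of the leptons as
\begin{equation}
\frac{dN}{d\Omega}\propto1+\cos^2\vartheta
+\frac{A_0}2(1-3\cos^2\vartheta)+A_1\sin2\vartheta\cos\varphi
+\frac{A_2}2\sin^2\vartheta\cos2\varphi .
\end{equation}
For $\qq\to g\gamma^*$ it is known that $A_0=A_2=p_T^2/(M^2+p_T^2)$
\cite{collins}, the first equality being the Lam--Tung relation. The virtual
gluon in ${\cal A}_I$ has the same density matrix as this virtual photon.

Formation maps that matrix linearly to the density matrix of $H$, and
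commutes with rotations in the rest frame. A $3\times3$ matrix contains
angular momenta $0$, $1$ and $2$ once each. By Schur's lemma each part is
simply multiplied by a number: $\rho$ for the scalar part and, say, $w\rho$
for the tensor part. The vector part does not affect the parity-conserving
decay $H\to\ell^+\ell^-$. The decay distribution is thus $w$ times that of
the virtual photon, plus $1-w$ times the isotropic one, for which $A_0=2/3$
and $A_2=0$. In any mirror difference, therefore,
\begin{equation}\label{LT}
A_2=\frac{w\,p_T^2}{M^2+p_T^2},\qquad A_0-A_2=\frac23\,(1-w).
\end{equation}
If the pair has a spread of masses, the right-hand sides are averaged over
$M$ with the cross-section as weight.

Heavy-quark spin symmetry \cite{cw} means $w=1$, and a duality model that
erases the spin has $w=0$. In general a transverse pair gives a longitudinal
$H$ with probability $(1-w)/3$. This probability is written $\xi/(1+\xi)$ in
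Ref.~\cite{cgm}, so that
\begin{equation}\label{xi}
A_0-A_2=\frac{2\xi}{1+\xi}.
\end{equation}
At this order the violation of the Lam--Tung relation measures $\xi$ alone.
It does not involve $\as$, the parton distributions or the matrix elements
(\ref{ldme}).

To reach $O_S$ and $O_P$ we need $d\hat\sigma_F$ in NRQCD, where $M=2m$. We
take it from the cross-sections for $e^+e^-\to\gamma^*\to\gamma+\QQ$, with a
singlet pair in the states $^1S_0$ and $^3P_J$, given in Eqs.~(16), (18) and
(19) of Ref.~\cite{cly}. Summed over helicities and over $J$, they read
\begin{gather}
\frac{d\sigma}{dc}=\frac{\pi^2e_Q^4\alpha^3\,r}{s\,m^3(1-r)}\;b(r,c),
\label{ee}\\
b=\left[(1-r)^2O_S+(3-2r+7r^2)O_P\right](1+c^2)+8r\,O_P\,(1-c^2),\label{b}
\end{gather}
with $O_S$ and $O_P$ standing for the corresponding singlet matrix elements.
The polynomial $3-2r+7r^2$ is the sum of $\frac13(1-3r)^2$, $2$ and
$\frac23+4r^2$, which come from $J=0$, $1$ and $2$.

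For $\qq\to g^*\to\gamma+\QQ$ the Dirac algebra is identical. The
initial colour average gives $1/9$, the light line gives $\delta^{ab}/2$, and
the heavy line gives $\delta^{ab}/8$ times the octet matrix element. So we
replace $e_Q^2\alpha^2$ by $\as^2/18$ and read $O_S$ and $O_P$ as in
Eq.~(\ref{ldme}). As usual, spin symmetry is used to relate the three
$P$-wave matrix elements. Adding Eq.~(\ref{sigI}), rewritten with
Eqs.~(\ref{kin}) and (\ref{rhos}), we get
\begin{gather}
\frac{d\hat\sigma_{\qq}}{dc}=\frac{\pi^2\alpha\as^2}{54\,s\,m^3(1-r)}
\left[2e_q^2\,O_V\,a(r,c)+3e_Q^2\,r\,b(r,c)\right],\label{part}\\
a=\frac{2(1+r^2)}{1-c^2}-(1-r)^2 .
\end{gather}

The mass $\sqrt s$ and rapidity $Y$ of the $H\gamma$ system fix $x_1$ and
$x_2$. Ordinary Drell--Yan pairs of the same mass and rapidity come from the
same partons, with cross-section $4\pi\alpha^2e_q^2/9s$. The luminosity in
Eq.~(\ref{master}) then cancels in the ratio
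\begin{equation}\label{G}
G\equiv\frac{24\,\alpha\,m^3(1-r)}{\pi\as^2}\;
\frac{d\,\delta\sigma^{H\gamma}/ds\,dY\,dc}{d\,\delta\sigma^{\ell\ell}/ds\,dY}
=2O_V\,a+3\kappa\,e_Q^2\,r\,b .
\end{equation}
At fixed $s$ and $Y$ this has the form
\begin{equation}
G=g_V\,a+g_T\,(1+c^2)+g_L\,(1-c^2).
\end{equation}
With $z=1-c^2$ it can be written as
\begin{equation}
zG=2(1+r^2)g_V+\left[2g_T-(1-r)^2g_V\right]z+(g_L-g_T)\,z^2 .
\end{equation}
Any three distinct values of $c^2$ fix this quadratic, and hence $g_V$,
$g_T$ and $g_L$, so full angular coverage is not required. Comparing with
Eqs.~(\ref{b}) and (\ref{G}), we find
\begin{equation}\label{invert}
O_V=\frac{g_V}2,\qquad
O_P=\frac{g_L}{24\,\kappa\,e_Q^2\,r^2},\qquad
O_S=\frac{8r\,g_T-(3-2r+7r^2)\,g_L}{24\,\kappa\,e_Q^2\,r^2(1-r)^2},
\end{equation}
the last two for $\kappa\ne0$. The use of a polar-angle distribution to
identify octet channels goes back to the study of $e^+e^-$ annihilation by
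Braaten and Chen \cite{bc}.

With $\kappa=18/5$, Eq.~(\ref{invert}) gives all three matrix elements
without reference to any parton distribution. They must come out independent
of $s$ and $Y$. A mirror difference must give the same $g_V$, together with
$g_T=g_L=0$. The result also sharpens the original comparison of $pp$ with
$p\bar p$. There $\kappa$ depends on $d_v/u_v$, but it drops out of $O_V$ and
of $O_S/O_P$, so these two quantities can be measured with the beams of
Ref.~\cite{sridhar} and no knowledge of the parton distributions.

One electromagnetic correction needs attention, because the singlet matrix
element is large. This is $\qq\to\gamma\gamma^*$ with $\gamma^*\to H$, whose
analogue in $J/\psi+W$ production was pointed out in Ref.~\cite{ll}. It has
the same angular distribution as the $O_V$ term, and $w=1$. The
$\gamma\gamma^*$ cross-section is $3e_q^2\alpha/4\as$ times the
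$\gamma g^*$ one, and the probability for $\gamma^*\to H$ is
$3\Gamma_{ee}/\alpha M_H$. In a mirror difference the extra factor $e_q^2$
becomes $(e_u^4-e_d^4)/(e_u^2-e_d^2)=5/9$. By Eq.~(\ref{rhos}), the effect is
the known shift
\begin{equation}\label{qed}
O_V\to O_V+\frac{30\,m^3\,\Gamma_{ee}}{\pi\as^2M_H}.
\end{equation}
For the $J/\psi$, with $m=1.5$~GeV, $\as=0.25$ and $\Gamma_{ee}=5.53$~keV,
the shift is $9\times10^{-4}$~GeV$^3$. The values of $O_V$ in Ref.~\cite{cgm}
are about 30 to 100 times larger. The remaining singlet terms are of orders
$\alpha\as^4$, $\alpha^2\as^2$ and higher.

The results above have different degrees of accuracy. Equation (\ref{exact})
holds to all orders in $\as$, and Eq.~(\ref{null}) through NLO. Equations
(\ref{identity}), (\ref{LT}) and (\ref{invert}) are lowest-order,
leading-twist relations, and we have not computed their radiative
corrections. At the next order $O_S$ and $O_P$ enter the mirror difference,
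as they do in $J/\psi+W$ production, where the corrections to the absolute
rate are large \cite{bk}. Double parton scattering and nuclear absorption of
$H$ are also omitted from these relations. Finally, feed-down must be
subtracted for the $J/\psi$, which makes the $\psi(2S)$ the cleaner case.

The measurement will be demanding, and Eq.~(\ref{G}) gives its scale. For
$\sqrt s=6$~GeV, so that $r=1/4$, the integral of $a$ over $|c|<0.8$ is
$3.77$. With the parameters above and a muonic branching ratio of $0.06$, the
$\mu^+\mu^-\gamma$ mirror difference is $0.2\,O_V/{\rm GeV}^3$ times the
Drell--Yan one. This is $0.6$--$1.8\%$ for the range of Ref.~\cite{cgm}. The
terms that cancel still contribute to the statistical error, which we have
not estimated. Pion beams have the advantage that gluon fusion cancels at
leading twist by charge conjugation alone, so that isospin breaking does not
bring it back. The Drell--Yan programme of AMBER \cite{amber} foresees both
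pion charges on carbon, though its hadron absorber would have to give way to
photon detection. The combination with $\kappa=18/5$ requires hydrogen and
deuterium targets.

To summarise, the mirror difference of $H+\gamma$ cross-sections vanishes in
the colour-singlet model through NLO, one order beyond the equality of the
$pp$ and $p\bar p$ cross-sections. At lowest order, its size relative to the
Drell--Yan difference measures the probability for a virtual gluon to become
the quarkonium, and its violation of the Lam--Tung relation measures the
spin flip in that transition. A second difference, taken with the same pion
beams, separates the other two octet matrix elements. These are the
quantities on which current descriptions of the LHC data disagree.

\begin{thebibliography}{99}
\bibitem{csm} E.L. Berger and D. Jones, Phys. Rev. D23 (1981) 1521;
R. Baier and R. R\"uckl, Z. Phys. C19 (1983) 251.
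\bibitem{cem} H. Fritzsch, Phys. Lett. B67 (1977) 217;
F. Halzen, Phys. Lett. B69 (1977) 105.
\bibitem{icem} Y.-Q. Ma and R. Vogt, Phys. Rev. D94 (2016) 114029.
\bibitem{bbl} G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D51 (1995)
1125; erratum D55 (1997) 5853.
\bibitem{cgm} A.-P. Chen, J. Guo and Y.-Q. Ma, arXiv:2609.24674.
\bibitem{blr} V. Bertone, J.-P. Lansberg, K. Lynch and T.R. Rabemananjara,
arXiv:2610.02096.
\bibitem{sridhar} K. Sridhar, CERN-TH.6748/92, hep-ph/9212256.
\bibitem{lo} C.S. Kim, J. Lee and H.S. Song, Phys. Rev. D55 (1997) 5429;
P. Mathews, K. Sridhar and R. Basu, Phys. Rev. D60 (1999) 014009;
B.A. Kniehl, C.P. Palisoc and L. Zwirner, Phys. Rev. D66 (2002) 114002.
\bibitem{nlo} R. Li and J.-X. Wang, Phys. Lett. B672 (2009) 51;
arXiv:1401.6918.
\bibitem{lansberg} J.-P. Lansberg, Phys. Lett. B679 (2009) 340.
\bibitem{alimov} L. Alimov {\it et al.}, arXiv:2412.01710;
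L. Alimov and V. Saleev, arXiv:2604.04049.
\bibitem{photo} T. Mehen, hep-ph/9611321;
M. Cacciari, M. Greco and M. Kr\"amer, hep-ph/9611324.
\bibitem{bfp} V. Barger, S. Fleming and R.J.N. Phillips, Phys. Lett. B371
(1996) 111.
\bibitem{bk} M. Butenschoen and B.A. Kniehl, arXiv:2207.09366.
\bibitem{dydiff} C. Reece {\it et al.}, Phys. Lett. B85 (1979) 427;
S.D. Ellis and W.J. Stirling, Phys. Lett. B256 (1991) 258.
\bibitem{ua6} G. Sozzi {\it et al.}, Phys. Lett. B317 (1993) 243.
\bibitem{charge} W.-C. Chang {\it et al.}, arXiv:2503.18654;
COMPASS++/AMBER Letter of Intent, arXiv:1808.00848.
\bibitem{hsieh} C.-Y. Hsieh {\it et al.}, arXiv:2103.11660.
\bibitem{frixione} S. Frixione, Phys. Lett. B429 (1998) 369.
\bibitem{keung} W.-Y. Keung, Phys. Rev. D23 (1981) 2072.
\bibitem{by} E. Braaten and T.C. Yuan, Phys. Rev. Lett. 71 (1993) 1673;
Phys. Rev. D52 (1995) 6627.
\bibitem{app} G. Altarelli, G. Parisi and R. Petronzio, Phys. Lett. B76
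(1978) 351.
\bibitem{bf} E. Braaten and S. Fleming, Phys. Rev. Lett. 74 (1995) 3327.
\bibitem{cs} J.C. Collins and D.E. Soper, Phys. Rev. D16 (1977) 2219.
\bibitem{collins} J.C. Collins, Phys. Rev. Lett. 42 (1979) 291;
C.S. Lam and W.-K. Tung, Phys. Rev. D21 (1980) 2712.
\bibitem{cw} P. Cho and M.B. Wise, Phys. Lett. B346 (1995) 129.
\bibitem{cly} H.S. Chung, J. Lee and C. Yu, Phys. Rev. D78 (2008) 074022,
arXiv:0808.1625.
\bibitem{bc} E. Braaten and Y.-Q. Chen, Phys. Rev. Lett. 76 (1996) 730.
\bibitem{ll} J.-P. Lansberg and C. Lorc\'e, Phys. Lett. B726 (2013) 218.
\bibitem{amber} B. Ketzer and M. Chiosso, arXiv:2601.06570.
\end{thebibliography}
\end{document}
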